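\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\H{\mathbb{H}}
\newcommand\SD{{\operatorname{SD}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A projection inequality and rational complexity]{A projection inequality for sum-difference exponents, and rational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tao states that, for a set $R$ of boundedly many slopes, the gap between the sum-difference exponent $\SD(R;s)$ and $2$ is governed by the rational complexity of $s$ relative to $R$. We give a short proof with explicit constants. The upper bound on $\SD(R;s)$ comes from iterating a single entropy inequality, whose proof needs one conditionally independent copy and three applications of submodularity. Neither the Balog--Szemer\'edi--Gowers theorem nor the Pl\"unnecke--Ruzsa inequalities are used.
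\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sum-difference exponents}

To each \emph{slope} $r \in \Q \cup \{\infty\}$ associate a linear form on $\Q^2$, namely $\pi_r(x,y) \coloneqq x+ry$ if $r$ is finite, and $\pi_\infty(x,y) \coloneqq y$. If $R$ is a finite set of slopes and $s$ is a slope outside $R$, the \emph{sum-difference exponent} $\SD(R;s)$ is the smallest $\sigma \geq 0$ for which
\begin{equation}\label{sdef}
\H[\pi_s(X,Y)] \leq \sigma \max_{r \in R} \H[\pi_r(X,Y)]
\end{equation}
for every pair of $\Q$-valued random variables $X,Y$ with finite range. Here $\H$ is Shannon entropy, and $X,Y$ may depend on each other in any way. Two distinct projections determine the pair $(X,Y)$, so $\SD(R;s) \leq 2$ once $|R| \geq 2$.

Interest in these exponents goes back to Bourgain \cite{bourgain}, whose argument converts a bound $\SD(R;-1) \leq \alpha$ into the lower bound $\frac{d-1}{\alpha}+1$ for the upper Minkowski dimension of Kakeya sets in $\R^d$. The arithmetic Kakeya conjecture predicts that a suitable choice of $R$ brings $\alpha$ as close to $1$ as one likes; see \cite{green}. Bourgain obtained $\alpha = 2-\frac{1}{13}$ from three slopes, and Katz and Tao \cite{katz-tao} then proved
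\begin{equation}\label{kt}
\SD(\{0,1,\infty\};-1) \leq 2 - \frac16 .
\end{equation}
With more slopes they reached every $\alpha > 1.67513\dots$ in \cite{katz-tao-new}. Recent lower and upper bounds for the exponent in \eqref{kt} may be found in \cite{shin} and \cite{farnamfar} respectively.

\subsection{Boundedly many slopes}

Tao \cite{tao} studied how $\SD(R;s)$ varies when $|R|$ is held fixed, and introduced the following quantity for this purpose.

\begin{definition}[Rational complexity]\label{complexity}
Let $R = \{0,1,\infty,r_1,\dots,r_k\}$ consist of $k+3$ distinct slopes, and let $s \in \Q \setminus R$. The \emph{rational complexity} $D(R;s)$ is the smallest positive integer $D$ such that
$$ s = \frac{P(r_1,\dots,r_k)}{Q(r_1,\dots,r_k)}, \qquad Q(r_1,\dots,r_k) \neq 0,$$
for some integer polynomials $P,Q$ of total degree at most $D$ with all coefficients in $[-2^D,2^D]$.
\end{definition}

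With $D = D(R;s)$, the main result \cite[Theorem 1.3]{tao} of that paper is that
\begin{equation}\label{tao-bound}
2 - \frac{C_k \log(2+D)}{D} \leq \SD(R;s) \leq 2 - \frac{c_k}{D^{k+1}}
\end{equation}
for some $c_k, C_k>0$ depending only on $k$, and that the logarithm can be deleted when $k=0$. In Section \ref{main-sec} we reprove it in the following form.

\begin{theorem}\label{main}
Let $R,s,k$ be as in Definition \ref{complexity}, and put $D \coloneqq D(R;s)$.
\begin{itemize}
\item[(i)] (Three slopes) For $k=0$,
$$ 2 - \frac{6}{D} \leq \SD(R;s) \leq 2 - \frac{1}{100D}.$$
\item[(ii)] (Any number of slopes) For every $k \geq 0$,
$$ 2 - \frac{6(k+1)^2}{D} \leq \SD(R;s) \leq 2 - \frac{1}{50(D+1)^{k+1}}.$$
\end{itemize}
\end{theorem}

As $D+1 \leq 2D$ and $\log(2+D) \geq 1$, part (ii) implies both part (i) and \eqref{tao-bound}. Li \cite{li} has recently proved the sharp estimate $2-\SD(R;s) \asymp_k 1/D$, which was conjectured in \cite{tao}. For $k \geq 1$ his upper bound on $\SD(R;s)$ has a better order in $D$ than the one in \eqref{tao-bound}, and we do not reprove that improvement. Our aim is a simple proof of Tao's theorem.

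Nearly all of the work in that theorem is in the upper bound, and both existing proofs begin by removing the dependence between $X$ and $Y$. In \cite[Sections 2, 3]{tao}, the map $\pi_s$ is made injective by a random selection, the entropic Balog--Szemer\'edi--Gowers lemma is applied several times, and the resulting independent problem is solved with the entropic Pl\"unnecke--Ruzsa calculus. Li works with finite sets. If one wants only \eqref{tao-bound}, his interpolation step can be omitted. There remain a Balog--Szemer\'edi--Gowers argument for graphs, the Pl\"unnecke--Ruzsa inequalities, a tensor power argument, and a transfer from cardinality to entropy \cite[Lemma 3, Propositions 7 and 9]{li}.

Here the pair $(X,Y)$ is never modified, and all of these steps are replaced by Proposition \ref{key}, which bounds the entropy at the slope $a-b/c$ in terms of the entropies at $a,b,c$. The device behind it, of taking two points with a common projection and writing one linear form in two ways, is due to Katz and Tao \cite{katz-tao}, \cite[Section 3]{katz-tao-new}. Indeed the case $(a,b,c)=(0,1,1)$ gives \eqref{kt}, of which entropy proofs are known; see \cite{lau-nair} and the discussion in \cite{farnamfar}. The new observation is that $a,b,c$ may be arbitrary, with each of their entropies appearing only once, and with an error term that does not depend on them. The inequality can therefore be iterated along a formula for $s$, and the errors simply add up.

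This iteration is the analogue for dependent variables of \cite[Proposition 2.1]{tao}, and it uses binary expansions as in Bukh's work on sums of dilates \cite{bukh}. For the lower bound we claim no new idea. We use Tao's sets of polynomial values \cite[Section 4]{tao} together with Li's comparison of the scales $m$ and $2m$ \cite[Section 2]{li}, which we shorten by bounding the degree in each variable separately.

\subsection{Notation}

Logarithms are natural, all random variables have finite range, and $\H[Z_1,Z_2]$ is the entropy of the pair $(Z_1,Z_2)$. We need only the textbook properties of entropy. Applying a function cannot increase it. A variable with values in a set $A$ has entropy at most $\log|A|$, with equality for the uniform distribution. Finally, we have the chain rule $\H[Z|U] = \H[Z,U]-\H[U]$, and subadditivity
$$\H[Z_1,Z_2|U] \leq \H[Z_1|U]+\H[Z_2|U],$$
with equality when $Z_1,Z_2$ are conditionally independent given $U$. If $U$ is a function of $Z_1$ and also a function of $Z_2$, the last two facts combine to give the \emph{submodularity inequality}
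\begin{equation}\label{submod}
\H[U] + \H[Z_1,Z_2] \leq \H[Z_1] + \H[Z_2].
\end{equation}

\section{A projection inequality}

\begin{proposition}[Projection inequality]\label{key}
Let $X,Y$ be $\Q$-valued random variables, and write $h(t) \coloneqq \H[\pi_t(X,Y)]$. For all $a,b,c \in \Q$ with $c \neq 0$,
$$ h\Bigl(a-\frac{b}{c}\Bigr) + 5\H[X,Y] \leq h(a)+h(b)+h(c) + 3h(0)+h(1)+4h(\infty).$$
\end{proposition}

\begin{proof}
Choose $X'$ so that $(X',Y)$ has the same law as $(X,Y)$, and $X,X'$ are conditionally independent given $Y$. Then $\H[X'+tY]=h(t)$ for all $t \in \Q$, and
$$ T \coloneqq \H[X,X',Y] = \H[Y]+2\H[X|Y] = 2\H[X,Y]-h(\infty).$$
We introduce three random variables, each written in two ways:
\begin{alignat*}{2}
U &\coloneqq cX-X' &&= c(X+Y)-(X'+cY),\\
V &\coloneqq U+(ac-b)Y &&= c(X+aY)-(X'+bY),\\
W &\coloneqq V+X' &&= cX+(ac-b)Y.
\end{alignat*}
Thus
\begin{itemize}
\item $U$ is a function of $(X,X')$, and also of $(X+Y,X'+cY)$;
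\item $V$ is a function of $(U,Y)$, and also of $(X+aY,X'+bY)$;
\item $W$ is a function of $(V,X')$, and also of $(X,Y)$.
\end{itemize}
In each case the two pairs together determine, and are determined by, the triple $(X,X',Y)$. Their joint entropy is therefore $T$, and \eqref{submod} together with subadditivity gives
\begin{align*}
\H[U]+T &\leq 2h(0)+h(1)+h(c),\\
\H[V]+T &\leq \H[U]+h(\infty)+h(a)+h(b),\\
\H[W]+T &\leq \H[V]+h(0)+\H[X,Y].
\end{align*}
Since $c \neq 0$, we have $\H[W]=h(a-b/c)$. Add the three inequalities and substitute the value of $T$.
\end{proof}

\begin{remark}
The three identities have a geometric meaning. Regard the non-zero linear forms in $X,X',Y$, up to scaling, as the points of a projective plane. Each of $U,V,W$ is then the intersection of two lines through points already available, and \eqref{submod} bounds the entropy of such an intersection. The proof is thus a straightedge construction of $a-b/c$, in the manner of von Staudt's classical constructions of the field operations.
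\end{remark}

\section{Proof of Theorem \ref{main}}\label{main-sec}

It is enough to prove part (ii). Put $r_0 \coloneqq 2$, and for $n \geq 1$ let $A_n \subset \Q$ be the set of all sums
\begin{equation}\label{digits}
\sum_{0 \leq i_0,\dots,i_k < n} \eps_{i_0,\dots,i_k}\, r_0^{i_0} r_1^{i_1} \cdots r_k^{i_k}
\end{equation}
with digits $\eps_{i_0,\dots,i_k} \in \{0,1\}$. By binary expansion, $A_n$ is also the set of values at $(r_1,\dots,r_k)$ of the polynomials that have degree less than $n$ in each variable and coefficients in $\{0,\dots,2^n-1\}$.

\subsection{The lower bound}

Write $\sigma \coloneqq \SD(R;s)$ and $m \coloneqq \lfloor D/(2k+2) \rfloor$. If $m=0$, the claimed lower bound is negative. We may therefore assume $m \geq 1$, in which case $m \geq D/(4k+4)$.

Let $m \leq n < 2m$. The map $\pi_s$ is injective on $A_n \times A_n$. Indeed, if $x+sy=x'+sy'$ for two distinct points of this set, then $y \neq y'$ and $s=(x'-x)/(y-y')$. The numerator and denominator are values of integer polynomials of total degree at most $kn$ with coefficients in $[-2^n,2^n]$. This forces $D \leq (k+1)n < (2k+2)m \leq D$, which is absurd.

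On the other hand, the second description of $A_n$ shows that $\pi_r(A_n \times A_n) \subset A_{n+1}$ for every $r \in R$. Taking $(X,Y)$ uniform on $A_n \times A_n$ in \eqref{sdef}, we find that
\begin{equation}\label{growth}
2\log|A_n| \leq \sigma \log|A_{n+1}|.
\end{equation}

The cube $\{0,\dots,2m-1\}^{k+1}$ is a disjoint union of $2^{k+1}$ translates of $\{0,\dots,m-1\}^{k+1}$. Hence, by \eqref{digits}, $A_{2m}$ is a sum of $2^{k+1}$ dilates of $A_m$. Iterating \eqref{growth} now gives
$$ 2^m \log|A_m| \leq \sigma^m \log|A_{2m}| \leq \sigma^m\, 2^{k+1} \log|A_m|.$$
As $0,1 \in A_m$, we may cancel $\log|A_m|$ and conclude that
$$ \sigma \geq 2 \cdot 2^{-(k+1)/m} \geq 2 - \frac{2(k+1)\log 2}{m} \geq 2 - \frac{6(k+1)^2}{D}.$$

\subsection{The upper bound}

Fix $\Q$-valued random variables $X,Y$, and set
$$ M \coloneqq \max_{r \in R} \H[\pi_r(X,Y)], \quad \eta \coloneqq 5(2M-\H[X,Y]), \quad e(t) \coloneqq \H[X+tY]-M.$$
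Then $\eta \geq 0$ by subadditivity, and $e(t) \leq 0$ for $t \in \{0,1,r_1,\dots,r_k\}$. Since $0,1,\infty \in R$, Proposition \ref{key} gives
\begin{equation}\label{rule}
e\Bigl(a-\frac{b}{c}\Bigr) \leq e(a)+e(b)+e(c)+\eta
\end{equation}
for all $a,b,c \in \Q$ with $c \neq 0$. It remains to build $s$ using this one operation.

Let $c \neq 0$. The case $(a,b)=(0,1)$ of \eqref{rule} gives $e(-1/c) \leq e(c)+\eta$. Using \eqref{rule} again with $-1/c$ in place of $c$, we obtain
$$ e(a+bc) \leq e(a)+e(b)+e(c)+2\eta.$$
In particular $e(-1) \leq \eta$ and $e(2) \leq 2\eta$. Each of $r_0,\dots,r_k$ is thus a non-zero number with $e(r_j) \leq 2\eta$, so the function $f(t) \coloneqq e(t)+4\eta$ satisfies
$$ f(a+br_j) \leq f(a)+f(b) \qquad (0 \leq j \leq k).$$
By induction on $n$ (Horner's rule), it follows that
\begin{equation}\label{horner}
f\Bigl(\sum_{i=0}^{n-1} a_i r_j^i\Bigr) \leq \sum_{i=0}^{n-1} f(a_i)
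\end{equation}
for all $a_0,\dots,a_{n-1} \in \Q$ and $0 \leq j \leq k$.

Now take $n \coloneqq D+1$. Expanding the coefficients of $-P$ and $Q$ from Definition \ref{complexity} in binary, we can write $s = 0-p/q$, where $p$ and $q \neq 0$ are sums of the form \eqref{digits} with digits in $\{-1,0,1\}$. Each sum has $n^{k+1}$ digits, and $f \leq 5\eta$ at every digit. Applying \eqref{horner} to $r_0,\dots,r_k$ in turn, we get $f(p), f(q) \leq 5n^{k+1}\eta$. A last use of \eqref{rule} gives
$$ e(s) \leq L\eta, \qquad\text{where } L \coloneqq 10n^{k+1}-7.$$
Since $\H[X+sY] \leq \H[X,Y]$, this implies
$$ \H[X+sY] \leq M + 5L\bigl(2M-\H[X+sY]\bigr),$$
which rearranges to
\begin{equation}\label{final}
\H[X+sY] \leq \Bigl(2-\frac{1}{5L+1}\Bigr) M.
\end{equation}
As $5L+1 \leq 50(D+1)^{k+1}$, the proof of Theorem \ref{main} is complete. \qed

\begin{remark}
Suppose that $s$ is given by any formula whose inputs lie in $R \setminus \{\infty\}$ and which consists of $L$ occurrences of the operation $(a,b,c) \mapsto a-b/c$. Induction on the formula using \eqref{rule} gives $e(s) \leq L\eta$, and hence $\SD(R;s) \leq 2-\frac{1}{5L+1}$ as in \eqref{final}. The Katz--Tao bound \eqref{kt} corresponds to the formula $-1 = 0-1/1$.
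\end{remark}

\end{document}
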